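# A Short Proof of the $(4/3+\varepsilon)$-Approximation for Preemptive Scheduling with Batch Setup Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the problem $\mathrm{P}\,|\,\mathrm{pmtn},\mathrm{setup}=s_i\,|\,C_{\max}$, $n$ preemptable jobs are to be scheduled on $m$ identical machines with minimum makespan. The jobs come in classes, and a machine needs a setup time $s_i$ whenever it turns to class $i$. Deppert, Fischer and Jansen gave a $(4/3+\varepsilon)$-approximation with run time $\mathcal O(n^2\log(1/\varepsilon))$, based on ten types of classes and an extensive restructuring of optimal schedules.

We give a short, self-contained proof of their theorem. The algorithm is one greedy pass, and its analysis uses one family of weight functions on the time axis. The run time is $\mathcal O(n^2+n\log n\log(1/\varepsilon))$. A standard parametric search also removes the $\varepsilon$, which they left open.

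## 1 Introduction

This work concerns makespan minimization on identical parallel machines with preemption and batch setup times, written $\mathrm{P}\,|\,\mathrm{pmtn},\mathrm{setup}=s_i\,|\,C_{\max}$. We are given $m$ machines and $n$ jobs, partitioned into nonempty classes $C_1,\dots,C_c$. Job $j$ has a processing time $p_j\ge0$, and class $i$ has a setup time $s_i\ge 0$.

A job may be cut into arbitrarily many pieces, but it may not be *parallelized*: no two of its pieces may run at the same time. A machine handles one setup or job piece at a time. It must perform the setup $s_i$ before it first processes class $i$, and again whenever it returns to class $i$ from another class. We write $\mathrm{OPT}$ for the smallest makespan of a feasible schedule.

### 1.1 Related Work

Monma and Potts showed that the problem is NP-hard even on two machines [10]. They also gave a linear-time algorithm whose ratio tends to $2$ as $m$ grows [11], modeled on McNaughton's wrap-around rule [8]. For classes that consist of a single job, Schuurman and Woeginger [12] obtained the ratio $4/3+\varepsilon$, and Jansen, Klein, Maack and Rau [7] an EPTAS.

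For arbitrary classes, Deppert and Jansen [4] reached the ratio $3/2$ in time $\mathcal O(n\log n)$. Deppert, Fischer and Jansen [3] improved it to $4/3+\varepsilon$ in time $\mathcal O(n^2\log(1/\varepsilon))$. Theirs is the only earlier proof of this bound that we know of. It divides the classes into ten types and solves "nice" instances directly. It then transforms an optimal schedule, through nested case distinctions, into a nice part and a structured rest. Two separate algorithms compute the two structures that can arise.

### 1.2 Our Contribution

We reprove the main theorem of [3], with a slightly better run time. As usual, run times count arithmetic operations and comparisons.

**Theorem 1.** *For every $0<\varepsilon\le 1/2$, a schedule with makespan at most $(4/3+\varepsilon)\,\mathrm{OPT}$ can be computed in time $\mathcal O(n^2+n\log n\log(1/\varepsilon))\subseteq\mathcal O(n^2\log(1/\varepsilon))$.*

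The proof applies the same greedy rules to all classes, never modifies an optimal schedule, and relies on no external result.

Several ingredients come from earlier work.

- The framework is the dual approximation of Hochbaum and Shmoys [6], and cutting a list of jobs at a capacity goes back to McNaughton [8].
- The elementary count of setups in Lemma 6 and the initial search interval are as in [4].
- The thresholds $1/3$ and $2/3$ appear in [3]. So do the ideas of spending the extra third of a machine on a setup and of running a job at opposite ends of two occupied machines.
- Weighting arguments with *dual feasible functions* are classical in bin packing [2, 5], and our function $f$ belongs to the family of Burdet and Johnson [1]. We derive it from a measure on time, so that it also detects that jobs cannot be parallelized.

**Organization of this work.** Section 2 introduces our two tools, and Section 3 outlines how they interact. Section 4 describes the greedy test for a makespan guess and turns acceptance into a schedule. Section 5 shows that every feasible guess is accepted. Section 6 derives Theorem 1 and removes the $\varepsilon$, and Section 7 concludes.

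## 2 Preliminaries

**Notation.** We assume $m<n$, since otherwise one job per machine is optimal. Until Section 6 we fix a guess $T>0$ for the makespan and scale time so that $T=1$. Let $P(C_i)=\sum_{j\in C_i}p_j$. A job is *long* if $p_j>2/3$. This term always refers to its original processing time, even after the job has been cut.

A *batch* is the interval on a machine from the start of a setup to the end of the last job piece it serves. Every class has at least one batch. Intervals that share only an endpoint count as disjoint, so the batches on a machine are disjoint.

### 2.1 Boxes and Hosts

A *box* of size $b\le1$ reserves $b$ consecutive time units on one machine for one batch. Its machine and position are chosen later. We distinguish three kinds of boxes and give each a *cost* $\kappa(b)$, the share of a machine that we charge for it.

| Box | Size $b$ | Cost $\kappa(b)$ |
|---|---|---|
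| tiny | $[0,1/3]$ | $0$ |
| small | $(1/3,2/3]$ | $1/2$ |
| large | $(2/3,1]$ | $1$ |

The algorithm maintains a non-increasing *level* $\theta\ge 0$. A box is *open* if it has no machine yet and
$$b<(1-\theta)\,\kappa(b).$$
Tiny boxes are never open.

To *form a host* is to put one open large box, or two open small boxes, on a new machine. The boxes of a host have total cost $1$ and total size between $2/3$ and $1-\theta$. Hence hosts are formed only at levels $\theta\le 1/3$, and a host has at least $1/3+\theta$ spare time in $[0,4/3]$. This time goes to one further batch, its *guest*.

The number of hosts that can currently be formed is
$$H=\#\{\text{open large boxes}\}+\big\lfloor \#\{\text{open small boxes}\}/2\big\rfloor .$$
Forming a host lowers $H$ by one, and creating a box raises it by at most one.

### 2.2 Weighted Time

The second tool is used only in the analysis. Fix $g\in[0,1/3)$ and put $\tau=(1-g)/2$. Call a time $t\ge0$ *free* if $(t\bmod\tau)<g$. The *weight* of a set of times is the length of its non-free part divided by $1-3g$.

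Every period of length $\tau$ has weight $1/2$. Up to endpoints, the free times in $[0,1]$ are
$$[0,g],\qquad[\tau,\tau+g],\qquad[1-g,1].$$
Let $f(x)$ be the weight of $[0,x]$. The function $f$ is non-decreasing, and for $g=0$ it is the identity.

**Lemma 2.** *Let $x,y\ge0$.*

1. *Every interval of length $x$ has weight between $f(x)$ and $f(g+x)$.*
2. *$f(x)+f(y)\le f(x+y)$ and $f(g+x)+f(g+y)\ge f(g+x+y)$.*
3. *$f(1/3)=1/3$ and $f(1-g)=f(1)=1$.*
4. *Every small or large box has $f(b)>\frac23\kappa(b)$. Every box with $b\ge(1-g)\kappa(b)$ has $f(b)\ge\kappa(b)$.*

*Proof.* (1) Removing a full period lowers all three quantities by $1/2$, so let $x<\tau$. The interval then contains at most $g$ free time and at most $\tau-g$ non-free time. Its non-free part thus has length between $\max\{0,x-g\}$ and $\min\{x,\tau-g\}$. These bounds are attained by $[0,x]$ and $[g,g+x]$, whose weights are $f(x)$ and $f(g+x)$.

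(2) Apply the lower bound of (1) to $[x,x+y]$ and the upper bound to $[g+x,g+x+y]$.

(3) On $[g,\tau]$ we have $f(x)=(x-g)/(1-3g)$, and $g<1/3<\tau$. Moreover, $1-g=2\tau$ and $[1-g,1]$ has weight $0$.

(4) By the same formula, $b>1/3$ implies $f(b)>1/3$. Hence $b>2/3$ implies $f(b)\ge2f(b/2)>2/3$. The second claim follows from $f(\tau)=1/2$ and $f(2\tau)=1$. ∎

## 3 Technical Overview

We treat the classes by non-increasing setup time. A class of more than tiny size sends its work to hosts whenever there are hosts with room for its setup. Otherwise it creates new boxes. Each long job also gets one earlier chance to move entirely to two hosts. Tiny boxes are distributed at the very end.

To bound the number of machines, we consider the last time that hosts are scarce and let $g$ be essentially the level at that time. The boxes and guests created so far then have enough weight to pay for their machines, up to a total deficit below $1/2$. Afterwards, cost arises only from long jobs that missed their earlier chance. Each of these costs at most $1/2$ and has weight at least $2/3$.

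A schedule of makespan $1$ holds weight at most $m$, so our total cost is below $m+1/2$. As it is a multiple of $1/2$, it is at most $m$. The tiny boxes then fit by the same weight bound with $g=0$.

## 4 A 4/3-Approximation for Accepted Guesses

Each class keeps a list of its remaining work, ordered by non-increasing original processing time. To *take $y$ units* is to remove a prefix of total length $y$ from the list, cutting one job if necessary. If $y$ is the total remaining length, the whole list is removed.

**Algorithm 1.** Reject if $s_i+p_j>1$ for some class $i$ and job $j\in C_i$. Otherwise run the following three phases.

**Phase 1.** Each class $i$ has an *event* at level $s_i$. Each long job $j\in C_i$ has an event at level $s_i+p_j-2/3$, which is greater than $s_i$. Process the events by non-increasing level, with $\theta$ set to the level of the current event.

*At the event of a long job $j$:*

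- **(J)** If $H\ge2$, form two hosts and take the whole job $j$ out of its list.

If $H\le 1$, the job stays in its list and is called *deferred*.

*At the event of a class $i$:* While its list is nonempty, let $R$ be the remaining length of the list, put $x=\min\{1,s_i+R\}$, and use the first rule that applies.

- **(A)** If $x\le1/3$ or $H=0$, create a box of size $x$ and take $x-s_i$ units.
- **(B)** If $x>2/3$, $H\ge2$, and the first job of the list is not long, form two hosts and take $\min\{R,2/3\}$ units.
- **(C)** Otherwise form one host, then create a box of size $x-1/3$, and take $x-s_i$ units.

**Phase 2.** Put each remaining large box on a new machine. Put the remaining small boxes on new machines in pairs, one of them possibly alone. Reject if more than $m$ machines, hosts included, are now in use.

**Phase 3.** Put each tiny box on any of the $m$ machines that is not a host and whose boxes currently have total size at most $1$. Reject if there is no such machine. Accept once all tiny boxes are placed.

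A *step* is one application of (J), (A), (B) or (C). It belongs to the class whose work it takes.

**Lemma 3.** *Every step (A), (B) or (C) completely removes the first job of its list. If it cuts a job $j$, it takes at least $p_j$ units in total. Algorithm 1 makes at most $n$ steps and runs in time $\mathcal O(n\log n)$.*

*Proof.* Suppose the step does not empty the list. Then it takes $1-s_i$ units in (A) and (C). In (B) it takes $2/3$ units, and the sorted list contains no long job. In either case the amount is at least $p_j$ for every job $j$ on the list. This proves the first two claims and the bound on the number of steps.

As the level never rises, an open box stays open until it gets a machine. We keep the small and large boxes that are not yet open in a heap with key $1-b/\kappa(b)$. Apart from this heap and the initial sorting, the algorithm needs linear time. ∎

In particular, a job is cut at most once, and its remainder is taken by the next step.

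**Theorem 4.** *If Algorithm 1 accepts, a feasible schedule with makespan at most $4/3$ can be computed in time $\mathcal O(n^2)$.*

*Proof.* On a machine that is not a host, the boxes have total size at most $4/3$. We place them consecutively from time $0$.

A host formed at level $\theta$ has room for a guest with setup time $s$ and $z$ units of processing whenever $s+z\le1/3+\theta$. We use one of two positions:

- At the *bottom*, the guest processes during $[s,s+z]$, and the boxes follow it.
- At the *top*, the guest processes during $[4/3-z,4/3]$, and the boxes precede its setup.

We go through the steps in **reverse order**. When we reach a step that created a box, the position of this box is already fixed: its machine either is not a host or was formed as a host in a later step.

Suppose the step takes $y$ units of a class with setup time $s$. We first give it at most two *windows*, that is, processing intervals each preceded by a setup. They will be disjoint in time and have total length at least $y$.

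*Step (A).* After its setup, the box has a window of length $x-s=y$.

*Steps (B) and (J).* Use one bottom guest and one top guest, each with $z=y/2$. In (B) they fit because $z\le1/3$ and $\theta=s$. In (J) they fit because
$$s+p_j/2\le s+p_j-1/3=1/3+\theta.$$
In both cases $s+y\le1$, so the windows are disjoint in time.

*Step (C).* Use a guest with $z=1/3$, which fits because $\theta=s$. If $y\le1/3$, this suffices and the box stays empty. Otherwise the box has a window of length $x-1/3-s=y-1/3$. This is at most $2/3-s$, the distance between the two possible guest windows $[s,s+1/3]$ and $[1,4/3]$. So one of these is disjoint from the window of the box, and we choose that one.

It remains to fill the windows. Suppose the step cuts a job $j$ and takes $a$ units of it. The other $p_j-a$ units belong to the next step and are already scheduled. By Lemma 3 we have $y\ge p_j$, so the windows contain at least $a$ time during which $j$ is not running. We process the $a$ units there. The other work of the step goes into the remaining time of the windows. Since the windows are disjoint in time, no job is parallelized.

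We always use the earliest admissible times. Then each window and each portion of a job taken by a step introduces $\mathcal O(1)$ new endpoints on the time axis. There are $\mathcal O(n)$ endpoints overall, so each step is handled in time $\mathcal O(n)$ by scanning sorted lists of intervals. ∎

## 5 Structural Insights on Feasible Guesses

Throughout this section, let $\sigma$ be a feasible schedule with makespan at most $1$. A job $j\in C_i$ runs within $[s_i,1]$ and is not parallelized. Hence $s_i+p_j\le1$, and Algorithm 1 passes its initial check.

For $g\in[0,1/3)$, let $W_i$ be the total weight of the batches of class $i$ in $\sigma$. Each machine holds weight at most $f(1)=1$, so
$$\sum_{i=1}^c W_i\le m. \tag{1}$$

### 5.1 The Weight of a Class

We prove two lower bounds on $W_i$. The first comes from the ban on parallelization.

**Lemma 5.** *If class $i$ has $k$ long jobs whose events have level at least $g$, then $W_i\ge 2k/3$.*

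*Proof.* Such a job $j$ runs during a subset of $[s_i,1]$ of length $p_j$. At most $2g+\max\{0,g-s_i\}$ of this time is free. The non-free part therefore has length at least
$$\min\{p_j,\ s_i+p_j-g\}-2g\ \ge\ \tfrac23-2g\ =\ \tfrac23(1-3g).$$
So the pieces of $j$ have total weight at least $2/3$. Different jobs occupy disjoint parts of the batches. ∎

The second bound comes from the setups. Define the *value* of a step as $1/3$ for each host it forms, plus $f(b)$ if it creates a box of size $b$.

**Lemma 6.** *If $s_i\ge g$, then the steps of class $i$ have total value at most $W_i$.*

*Proof.* Write $s=s_i$ and $P=P(C_i)$. For any step, including (J), let $x=\min\{1,s+R\}$, where $R$ is the length of the list just before the step.

The step has value at most $f(x)\le1$. This is clear for (A). For (C) it follows from $f(x-1/3)+f(1/3)\le f(x)$. Steps (B) and (J) have value $2/3$ and $x>2/3$.

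From now on, let $x$ refer to the last step of the class. Among its earlier steps, let $u$ be the number of type (A) or (C), and $v$ the number of type (B) or (J). The total value is at most $u+2v/3+f(x)$. The $u$ steps take exactly $1-s$ units each, and the $v$ steps take at least $2/3$ units each. Hence
$$P\ge u(1-s)+\tfrac23v+(x-s). \tag{2}$$

Suppose $\sigma$ has $\lambda$ batches of class $i$, which process $P_1,\dots,P_\lambda$ units. Then $\lambda\ge u+1$. This is trivial for $u=0$. Otherwise the last of the $u$ steps leaves a positive amount of work, so $P>u(1-s)$, while each batch processes at most $1-s$ units.

The $k$-th batch has length at least $s+P_k=g+(s-g+P_k)$, and $s-g\ge0$. Thus
$$
\begin{aligned}
W_i&\ge\sum_{k=1}^{\lambda}f(s+P_k)\ \ge\ f\big(g+\lambda(s-g)+P\big) &&\text{by Lemma 2(1) and 2(2)}\\
&\ge f\big(u(1-g)+\tfrac23v+x\big) &&\text{by } \lambda\ge u+1 \text{ and inequality (2)}\\
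&\ge u+\tfrac23v+f(x) &&\text{by Lemma 2(2) and 2(3).}
\end{aligned}
$$
∎

### 5.2 Counting the Machines

**Theorem 7.** *If a schedule with makespan at most $1$ exists, Algorithm 1 accepts.*

*Proof.* **Phase 2 does not reject.** Let $N$ be the total cost of all boxes. Phase 2 ends with $\lceil N\rceil$ machines in use. Since $N$ is a multiple of $1/2$, it suffices to prove $N<m+1/2$.

We speak of a *shortage* when $H\le1$. A shortage lasts until the end of the current event. Indeed, during a shortage a small or large box is created only at a moment when $H=0$: rule (A) requires this, and rule (C) has just formed the only available host. The new box then raises $H$ to at most $1$.

Let $E$ be the last event that ends in a shortage. It exists because the first event begins with $H=0$. No shortage occurs during any later event.

Let $\theta$ be the level of $E$. If $\theta<1/3$, put $g=\theta$. Otherwise choose $g<1/3$ so close to $1/3$ that every box satisfies $b\ge(1-g)\kappa(b)$. This is possible because small and large boxes have $b>\frac23\kappa(b)$. In both cases $g\le\theta$.

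Call a class *early* if its event is $E$ or precedes $E$, and *late* otherwise. Let $d$ be the number of deferred jobs in late classes. No job is deferred after $E$. Let $V$ be the total value of the steps up to the end of $E$, and let $N_0$ be the total cost of the boxes they create. We claim that
$$V+\tfrac23d\le m,\qquad N_0<V+\tfrac12,\qquad N\le N_0+\tfrac12d. \tag{3}$$
Together these give $N<m+1/2$.

*First inequality.* Every event up to and including $E$ has level at least $g$. By Lemma 6, the weight $W_i$ of an early class covers the value of all its steps. A late class contributes to $V$ only through steps (J), each of value $2/3$. By Lemma 5, its weight covers $2/3$ for each of these steps and $2/3$ for each of its deferred jobs. Now sum over all classes and use inequality (1).

*Second inequality.* At the end of $E$, the value $V$ consists of $f(b)$ for each box and $1/3$ for each host. We compare it with the cost in three groups, using Lemma 2(4).

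- The boxes of a host have cost $1$ and contribute more than $2/3$. The host itself contributes the missing $1/3$.
- A box that has no machine and is not open satisfies $b\ge(1-g)\kappa(b)$ by the choice of $g$. It contributes at least its cost.
- The open boxes have total cost at most $3/2$, because $H\le1$. Each contributes more than two thirds of its cost, so their total deficit is less than $1/2$.

*Third inequality.* Every step after $E$ begins with $H\ge2$. So (A) creates only tiny boxes, and a box of positive cost can arise only from (C) with $x>2/3$. Such a box is small. Since (B) did not apply, the first job of the list is long, and it is therefore a deferred job of a late class. By Lemma 3 the step removes this job completely. Hence there are at most $d$ such steps, each of cost $1/2$. This proves (3).

**Phase 3 does not reject.** Now take $g=0$, so that $f(b)=b$. Lemma 6 applies to every class, and inequality (1) yields
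$$(\text{total size of all boxes})+\tfrac13\,(\text{number of hosts})\le m.$$
Each host, together with its boxes, contributes more than $2/3+1/3=1$ to the left side. If Phase 3 rejected, each of the other machines would contribute more than $1$ as well. The left side would then exceed $m$, a contradiction. ∎

## 6 The Approximation Algorithm

We now undo the scaling. By Theorems 4 and 7, Algorithm 1 accepts every guess $T\ge\mathrm{OPT}$, and every accepted guess $T$ yields a schedule with makespan at most $4T/3$.

### 6.1 Binary Search

*Proof of Theorem 1.* Let
$$T_0=\max\Big\{\max_{i,\ j\in C_i}(s_i+p_j),\ \ \frac1m\sum_{i=1}^c\big(s_i+P(C_i)\big)\Big\}.$$
Clearly $T_0\le\mathrm{OPT}$, and we may assume $T_0>0$.

We also have $\mathrm{OPT}\le2T_0$. To see this, write all classes on one line of length at most $mT_0$, each as its setup followed by its jobs. Divide $[0,mT_0]$ into $m$ segments of length $T_0$, and give machine $q$ the jobs that end in the $q$-th segment. Its first job needs at most $T_0$ time including a setup. All its further jobs and setups lie within the segment.

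Start with $\ell=T_0$ and $r=2T_0$. Run Algorithm 1 on the midpoint of $[\ell,r]$. The midpoint replaces $r$ if it is accepted, and $\ell$ otherwise. This preserves the invariant that $\ell\le\mathrm{OPT}$ and $r$ is accepted.

After $\mathcal O(\log(1/\varepsilon))$ rounds we have $r-\ell\le\frac34\varepsilon T_0$. Theorem 4 for the guess $r$ then gives makespan at most
$$\tfrac43r\le\tfrac43\ell+\varepsilon T_0\le(\tfrac43+\varepsilon)\,\mathrm{OPT}.$$
Each round takes time $\mathcal O(n\log n)$. The schedule is built only once, in time $\mathcal O(n^2)$. ∎

### 6.2 Removing the Error Term

Deppert, Fischer and Jansen [3] raise the question of reaching the ratio $4/3$ exactly. With our test, Megiddo's parametric search [9] achieves this.

**Corollary 8.** *A schedule with makespan at most $\frac43\mathrm{OPT}$ can be computed in time $\mathcal O(n^2\log^2n)$.*

*Proof.* Without scaling, Algorithm 1 branches on the signs of $\mathcal O(n\log n)$ affine functions of $T$. Start with the same $\ell$ and $r$ as above, and simulate the algorithm for an unspecified $T\in(\ell,r)$.

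Whenever the next function changes sign at a point $\rho\in(\ell,r)$, run Algorithm 1 separately on $\rho$. Replace $r$ by $\rho$ if $\rho$ is accepted, and $\ell$ by $\rho$ otherwise. The invariant is preserved, and the sign is now constant on $(\ell,r)$, so the simulation can continue. After time $\mathcal O(n^2\log^2n)$ it ends, and all $T\in(\ell,r)$ lead to the same decisions.

If these decisions end in rejection, then $r\le\mathrm{OPT}$, and we output the schedule for $r$.

Otherwise we make the same decisions with $T=\ell$. By continuity, every inequality along this run still holds in its non-strict form. The construction in Theorem 4 needs only these non-strict forms. It therefore yields a schedule with makespan at most $\frac43\ell\le\frac43\mathrm{OPT}$. ∎

## 7 Conclusion

One greedy pass suffices to approximate $\mathrm{P}\,|\,\mathrm{pmtn},\mathrm{setup}=s_i\,|\,C_{\max}$ within $4/3$. The analysis needs only two facts about an optimal schedule, Lemmas 5 and 6, and both follow from ignoring three intervals of equal length on the time axis. Whether the problem with arbitrary classes admits a polynomial-time approximation scheme, as asked in [3], is not settled by this work.
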